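\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hhat}{\widehat{h}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{Claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The Kawaguchi--Silverman conjecture for commutative groups]{The Kawaguchi--Silverman conjecture and canonical heights for commutative algebraic groups in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

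\begin{document}

\begin{abstract}
We prove the Kawaguchi--Silverman conjecture over global function fields for surjective endomorphisms, and their translates, of all connected commutative algebraic groups. For vector groups of any dimension we find the exact order of growth of the height along a dense orbit, and we determine where the canonical height vanishes.
\end{abstract}

\maketitle

\section{Introduction}

The Kawaguchi--Silverman conjecture (see \cite{KS1} and \cite{Sil1}) concerns a dominant rational self-map $f$ of a variety over $\overline{\Q}$ and a point $x$ whose orbit is well-defined. It predicts that the limit
$$\alpha_f(x)=\lim_{n\to\infty}\max\{1,h(f^n(x))\}^{1/n}$$
exists, and that it equals the dynamical degree $\delta_f$ whenever the orbit is Zariski dense. The upper limit is always at most $\delta_f$ (see \cite{Mat}), so the problem is to bound heights from below. The conjecture is known for monomial maps (\cite{Sil1}), for abelian varieties (\cite{KS2}, \cite{Sil2}) and for semiabelian varieties (\cite{MS}). Vector groups present no difficulty in characteristic $0$, because their endomorphisms are linear.

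The same question can be asked over a global function field, where the upper bound was proved in \cite{Xie}. In that setting vector groups are the essential case among commutative groups. Every $m$-tuple of additive polynomials is an endomorphism of $\Ga^m$, and these maps include Drinfeld modules, Anderson's $t$-modules and many polynomial automorphisms. When the leading coefficient matrix is invertible, the canonical height of \cite{Den} answers the question. There is also a theory of canonical heights for regular polynomial automorphisms (see \cite{Kaw}). As far as we know, the case of a general additive map was open.

Here we settle the conjecture for every dominant map $x\mapsto\Phi(x)+b$, where $\Phi$ is an endomorphism of a connected commutative algebraic group over a global function field (Theorem~\ref{T:main}). For a surjective endomorphism of $\Ga^m$ with $\delta_\Phi>1$ we prove more. Along every dense orbit,
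$$c_1\,\delta_\Phi^{\,n}\le \max\{1,h(\Phi^n(x))\}\le c_2\,\delta_\Phi^{\,n}\qquad(c_1,c_2>0).$$
Moreover, the canonical height vanishes exactly at the points which are preperiodic modulo a certain proper algebraic subgroup (Theorems~\ref{T:vector} and \ref{T:canonical}). In particular, the positivity of the canonical height on dense orbits, conjectured in \cite{Sil1}, holds for these maps. We make no claim about polynomial self-maps which are not of the above form.

Throughout, $p$ is a prime and $K$ is the function field of a curve over a finite field of characteristic $p$. Varieties, maps and points are defined over an algebraic closure $\Kbar$, and we enlarge $K$ by a finite extension whenever convenient. Algebraic groups and their subgroups are reduced. The symbols $\ll$, $\gg$ and $\asymp$ hide positive constants which may depend on the map and on the initial point, but not on $n$.

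The lower bounds come from Theorem~\ref{T:key}, an inequality for the heights of the coefficients of a power series which satisfies a Frobenius difference equation. We pass from orbits to such equations using the motives and generating functions of \cite{And}. The proof of Theorem~\ref{T:key} lowers degrees by means of Cartier operators, as in \cite{Chr} and \cite{Der}. The passage from coefficients of bounded degree to a relation over $\F_p((u))$ is in the spirit of Tamagawa's work on the Tate conjecture for $t$-motives (see \cite{Tam}). The closest analogue of Theorem~\ref{T:key} known to us is the relation between slopes and logarithmic decay for $F$-isocrystals studied in \cite{KM}, whose results we do not use.

\section{Heights and degrees associated to a self-map}

For a place $v$ of $K$, let $\deg v$ be the degree of its residue field over $\F_p$, and normalize $v$ to have value group $\Z$. The height of a tuple $(a_1,\dots,a_s)\in K^s$ is
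$$h(a_1,\dots,a_s)=\sum_v \deg v\cdot\max\{0,-v(a_1),\dots,-v(a_s)\}.$$
This is the Weil height of the point $[1:a_1:\dots:a_s]$. On a quasi-projective variety, $h$ denotes the Weil height given by a fixed projective embedding, and $h^+=\max\{1,h\}$.

A morphism $\psi$ of quasi-projective varieties is given by homogeneous forms on each member of a finite open cover. Hence, uniformly in $z$,
\begin{equation}\label{E:funct}
h^+(\psi(z))\ll h^+(z).
\end{equation}
In particular, another embedding changes $h^+$ only by a bounded factor.

Let $X$ be a smooth quasi-projective variety of dimension $d$, and let $D$ be a very ample divisor on a normal projective compactification of $X$. For a morphism $\psi:X\to X$ we put $\deg\psi=(\psi^*D\cdot D^{d-1})$. The \emph{dynamical degree} of a dominant morphism $f$ is $\delta_f=\lim(\deg f^n)^{1/n}$. It does not depend on the choices made. On affine space we take $\deg$ to be the usual degree of a polynomial map, and when $X$ is a point we put $\delta_f=1$. We need two known results, both valid in every characteristic.

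\begin{Fact}[\cite{Dang}, \cite{Tru}]\label{F:degree}
Let $f:X\to X$ and $g:Y\to Y$ be dominant. Then $\delta_{f\times g}=\max\{\delta_f,\delta_g\}$. If $\pi:X\to Y$ is dominant and $\pi\circ f=g\circ\pi$, then $\delta_g\le\delta_f$, with equality when $\dim X=\dim Y$.
\end{Fact}

\begin{Fact}[\cite{Xie}]\label{F:upper}
If $f:X\to X$ is dominant and $x\in X(\Kbar)$, then
$$\limsup_{n\to\infty} h^+(f^n(x))^{1/n}\le\delta_f.$$
\end{Fact}

We write $\alpha_f(x)=\lim h^+(f^n(x))^{1/n}$ when this limit exists.

For the rest of this section $G$ is a connected commutative algebraic group, $\Phi$ is a surjective endomorphism of $G$, and $f(x)=\Phi(x)+b$ with $b\in G(\Kbar)$.

The number $\deg\psi$ is the height of the image under $\psi$ of the generic point of $G$. This height is computed over the field $\Kbar(G)$, with each prime divisor weighted by its degree. Inequality \eqref{E:funct} holds over that field as well. So, for morphisms $\psi,\psi':G\to G$ and a fixed morphism $\chi:G\to G$,
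\begin{equation}\label{E:degsum}
\deg(\psi+\psi')\ll\deg\psi+\deg\psi'+1,\qquad \deg(\chi\circ\psi)\ll\deg\psi+1.
\end{equation}
Since $f^n-\Phi^n$ is a constant map, it follows that $\delta_f=\delta_\Phi$.

\begin{lemma}\label{L:difference}
Let $x\in G(\Kbar)$, let $s\ge1$ and put $y=f^s(x)-x$. There is a constant $c$ such that for $n\ge1$,
$$h^+(\Phi^n(y))\ll h^+(f^n(x))\ll n^c\max_{j\le n}h^+(\Phi^j(y)).$$
In particular, if $\alpha_\Phi(y)$ exists, then $\alpha_f(x)$ exists and is equal to it.
\end{lemma}

\begin{proof}
We have $\Phi^n(y)=f^{n+s}(x)-f^n(x)$, so the first inequality is a case of \eqref{E:funct}. The same identity expresses $f^n(x)$ as the sum of one of the points $x,\dots,f^{s-1}(x)$ and at most $n$ points $\Phi^j(y)$ with $j\le n$. By \eqref{E:funct}, there is a constant $C$ with $h^+(z+z')\le C\max\{h^+(z),h^+(z')\}$ for all $z,z'$. Adding the terms in pairs, then adding the results in pairs, and so on, we lose a factor of at most $C^{\lceil\log_2(n+1)\rceil}$.
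\end{proof}

\begin{definition}
For $y\in G(\Kbar)$, let $H_y$ be the Zariski closure of the subgroup $\Z[\Phi]y$. We say that $y$ \emph{generates} $H_y$.
\end{definition}

A point with dense orbit under $\Phi$ generates $G$. If $y$ generates $G$, then its image under a surjective homomorphism commuting with $\Phi$ generates the target.

\begin{lemma}\label{L:generating}
For every $y\in G(\Kbar)$ there is a product $P\in\Z[T]$ of polynomials of the forms $T$ and $T^s-1$ such that the group $H$ generated by $P(\Phi)y$ is connected and satisfies $\Phi(H)=H$.
\end{lemma}

\begin{proof}
For every $P$ we have $H_{P(\Phi)y}=P(\Phi)(H_y)\subset H_y$. If $\Phi(H_y)\ne H_y$, we replace $y$ by $\Phi(y)$. If $H_y$ is not connected, some $\Phi^a(\Phi^s-1)$ kills its finite group of components, and we replace $y$ by $\Phi^a(\Phi^s-1)y$. Either step makes the closed set $H_y$ strictly smaller, so the process stops.
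\end{proof}

\section{Examples of additive endomorphisms}

An endomorphism of $\Ga^m$ is an $m$-tuple of \emph{additive polynomials} $\sum c_{ij}X_i^{p^j}$. A connected commutative algebraic group which is killed by $p$ is isomorphic over $\Kbar$ to some $\Ga^m$ (see \cite{Ser}, Chapter VII). This applies in particular to the connected subgroups of a vector group.

\begin{example}
For positive integers $a$ and $m$, the map $(x_1,\dots,x_m)\mapsto(x_2,\dots,x_m,x_1^{p^a})$ has dynamical degree $p^{a/m}$. Thus every positive rational power of $p$ is the dynamical degree of an additive map.
\end{example}

\begin{example}\label{X:mixed}
Let $K=\F_p(t)$. The recurrence
$$x_{n+4}=x_{n+3}^p+t\,x_{n+1}^{p^2}+x_n$$
defines an automorphism of $\Ga^4$. For $n\ge4$, the polynomial expressing $x_n$ in terms of $x_0,\dots,x_3$ has degree $p^{n-2}$, so the dynamical degree is $p$. However, the first two terms on the right may cancel at a place of $K$. A sustained cancellation would make $x_{n+2}$ about as large as $x_n^p$, which suggests a height of order $p^{n/2}$. Theorem~\ref{T:vector} shows that no dense orbit behaves in this way at all of its poles.
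\end{example}

\begin{example}
Under the Frobenius of $\Ga^2$, the orbit of $(t,t^{p+1})$ is dense in the curve $X_2=X_1^{p+1}$. No nonzero additive polynomial vanishes on this curve. So a point may generate the group without having a dense orbit, and our lower bounds cover such points too.
\end{example}

\section{A height inequality for Frobenius difference equations}

Let $\sigma$ be the endomorphism of $K((u))$ which raises each coefficient to the power $p$. Its fixed field is $\F_p((u))$. For a vector or matrix over $K((u))$, let $\ord$ be the smallest order in $u$ of an entry. Let $h_n$ be the height of the tuple formed by the coefficients of $u^j$, for all $j<n$, in all the entries.

For $B\in\GL_r(K(u))$ with $r\ge1$, we put $B_0=I$ and
$$B_k=B\,\sigma(B)\cdots\sigma^{k-1}(B),\qquad o_k=\ord B_k.$$
If $B$ is replaced by $\Pi B\sigma(\Pi)^{-1}$, then $B_k$ becomes $\Pi B_k\sigma^k(\Pi)^{-1}$, so $o_k$ changes by a bounded amount.

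By the Dieudonn\'e--Manin classification in equal characteristic (\cite{Lau}, Theorem 2.4.5), some $\Pi\in\GL_r(\Kbar((u)))$ makes $\Pi B\sigma(\Pi)^{-1}$ block diagonal with entries in $\F_p[u,u^{-1}]$, in such a way that each block has a positive power of the form $u^aI$. Therefore there is a rational number $w$ such that
\begin{equation}\label{E:slope}
o_k=wk+O(1).
\end{equation}
We call $w$ the \emph{least slope} of $B$.

\begin{theorem}\label{T:key}
Let $B\in\GL_r(K(u))$ have least slope $w>0$. Let $\xi=(\xi_1,\dots,\xi_r)$ be a column vector over $K[[u]]$ such that
\begin{equation}\label{E:difference}
\xi=B\,\sigma(\xi)+c\quad\text{for some }c\in K(u)^r.
\end{equation}

a) For every row vector $a\in K(u)^r$ and every $a'\in K(u)$, we have $h_n(a\xi+a')\ll p^{n/w}$.

b) If $1,\xi_1,\dots,\xi_r$ are linearly independent over $K(u)$, then $h_n(\xi)\gg p^{n/w}$ for all large $n$.
\end{theorem}

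The proof rests on three lemmas. Fix a place $\infty$ of $K$, and let $\cR$ be the ring of functions which are regular away from $\infty$. For $z\in K^\times$ put $\|z\|=-\deg(\infty)\,v_\infty(z)$, and put $\|0\|=-\infty$. For a polynomial in $\cR[u]$, or a matrix of such polynomials, $\|\cdot\|$ is the maximum taken over all coefficients. The elements $z\in\cR$ with $\|z\|\le C$ form a finite $\F_p$-vector space.

\begin{lemma}\label{L:rational}
a) Let $F,E\in\cR[u]$ satisfy $\|F\|,\|E\|\le\Delta$ and $E(0)\ne0$. If $\zeta=u^jF/E$ with $j\in\Z$, then $h_n(\zeta)\le\Delta\cdot\max\{0,n-\ord\zeta\}$.

b) There is a constant $C_0$, depending only on $K$ and $\infty$, with the following property. For every tuple $(z_i)$ in $K$ of height $H$, some nonzero $d\in\cR$ satisfies $dz_i\in\cR$ and $\|d\|,\|dz_i\|\le H+C_0$ for all $i$.
\end{lemma}

\begin{proof}
a) We may assume that $N=n-\ord\zeta$ is positive. The first $N$ coefficients of $\zeta$ can be written over the common denominator $E(0)^N$. The numerators are homogeneous polynomials of degree $N$ in the coefficients of $F$ and $E$. So the numerators and the denominator lie in $\cR$, and each has $\|\cdot\|\le N\Delta$. The projective point which they form has height at most $N\Delta$.

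b) Write the polar divisor of the tuple as $D+e\infty$, with $D$ supported away from $\infty$. By Riemann--Roch there is a nonzero $d$ with $\operatorname{div}(d)\ge D-j\infty$, for some $j\ge0$ such that $j\deg\infty\le\deg D+C_0$. This $d$ has the required properties.
\end{proof}

\begin{lemma}\label{L:Cartier}
There are additive maps $\lambda_0,\dots,\lambda_{p-1}:K\to K$ and a constant $C_1\ge 0$ such that

(i) $\lambda_i(zz'^p)=\lambda_i(z)z'$ for all $z,z'\in K$;

(ii) if $z\ne0$, then $\lambda_i(z)\ne0$ for some $i$;

(iii) $\lambda_i(\cR)\subset\cR$, and $\|\lambda_i(z)\|\le\|z\|/p+C_1$ for all $z$.
\end{lemma}

\begin{proof}
Let $t\in K$ be a uniformizer at $\infty$. Since $[K:K^p]=p$, each $z\in K$ can be written uniquely as $z=\sum_{i<p}t^iz_i^p$. The nonzero summands have distinct valuations at $\infty$. Hence $v_\infty(z)\le i+pv_\infty(z_i)$, which gives $\|z_i\|\le\|z\|/p+\deg\infty$.

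The ring $\cR$ is a finitely generated $\cR^p$-module. So there is a nonzero $\gamma\in\cR$ with $\gamma z_i\in\cR$ for all $z\in\cR$ and all $i$. We take $\lambda_i(z)=\gamma z_i$.
\end{proof}

We apply the $\lambda_i$ to series and matrices one coefficient at a time. Then (i) and (ii) become
\begin{equation}\label{E:Cartier}
\lambda_i\big(\zeta\,\sigma(\zeta')\big)=\lambda_i(\zeta)\,\zeta',\qquad \ord\zeta=\min_i\ord\lambda_i(\zeta).
\end{equation}

\begin{lemma}\label{L:constants}
Under the hypotheses of Theorem~\ref{T:key} b), let $e_0,\dots,e_r$ belong to the $K$-span of $\F_p((u))$ in $K((u))$. If $e_0+e_1\xi_1+\dots+e_r\xi_r=0$, then all the $e_i$ are zero.
\end{lemma}

\begin{proof}
Let $\cN$ be the $K(u)$-span of $1,\xi_1,\dots,\xi_r$. Since $\sigma(\xi)=B^{-1}(\xi-c)$, we have $\sigma(\cN)\subset\cN$.

\begin{Claim}\label{C:socle}
Every nonzero $K(u)$-subspace $\mathcal S\subset\cN$ with $\sigma(\mathcal S)\subset\mathcal S$ contains $1$.
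\end{Claim}

\begin{proof}[Proof of Claim~\ref{C:socle}.]
Suppose not. Then $\cN$ has a basis $1,\zeta_1,\dots,\zeta_r$ in which $\zeta_1,\dots,\zeta_s$ is a basis of $\mathcal S$. We have $\zeta-\Pi\xi\in K(u)^r$ for some $\Pi\in\GL_r(K(u))$. Hence $\zeta-B'\sigma(\zeta)\in K(u)^r$, where $B'=\Pi B\sigma(\Pi)^{-1}$.

Because $\mathcal S$ is stable under $\sigma$, the matrix $B'$ is block triangular. Moreover, the vector $\zeta'=(\zeta_1,\dots,\zeta_s)$ satisfies the homogeneous equation $\zeta'=B''\sigma(\zeta')$, where $B''$ is the upper left $s\times s$ block of $B'$. Thus $\zeta'=B''_k\sigma^k(\zeta')$ for every $k$. But $\ord B''_k\ge\ord B'_k=wk+O(1)$ tends to infinity. So $\zeta'=0$, a contradiction.
\end{proof}

Write $(e_0,\dots,e_r)$ as a combination, with coefficients in $K(u)^{r+1}$, of elements of $\F_p((u))$ which are linearly independent over $\F_p(u)$. If the lemma fails, we obtain a relation
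\begin{equation}\label{E:relation}
\gamma_1\zeta_1+\dots+\gamma_s\zeta_s=0,
\end{equation}
where the $\gamma_j\in\F_p((u))$ are linearly independent over $\F_p(u)$ and the $\zeta_j\in\cN$ are not all zero. Choose such a relation with $s$ minimal.

For these fixed $\gamma_j$, the solutions of \eqref{E:relation} in $\cN^s$ form a $\sigma$-stable $K(u)$-subspace. By minimality, its projection to the first coordinate is injective. By Claim~\ref{C:socle}, there is a solution with $\zeta_1=1$. Applying $\sigma$ and subtracting, we find $\sigma(\zeta_j)=\zeta_j$ for all $j$.

If $\zeta_j\ne0$, the line $K(u)\zeta_j$ is $\sigma$-stable, so $\zeta_j\in K(u)$ by Claim~\ref{C:socle}. Hence every $\zeta_j$ lies in $K(u)\cap\F_p((u))=\F_p(u)$. This contradicts the independence of the $\gamma_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:key}.]
a) Since $o_k\to\infty$, iterating \eqref{E:difference} gives
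\begin{equation}\label{E:series}
\xi=\sum_{k\ge0}B_k\,\sigma^k(c).
\end{equation}
Choose $\kappa\ge0$ and $E\in\cR[u]$ with $E(0)\ne0$ such that $u^\kappa E$ times any entry of $B$, $c$, $a$ or $a'$ lies in $\cR[u]$. Let $\Delta$ bound $\|\cdot\|$ on these products and on $E$. Then
$$aB_k\sigma^k(c)=\frac{u^{-(k+2)\kappa}F_k}{E\cdot E\,\sigma(E)\cdots\sigma^k(E)}$$
with $F_k\in\cR[u]$. Both $F_k$ and the denominator have $\|\cdot\|\le3\Delta p^k$. By \eqref{E:slope}, this term has order at least $wk-C$, with $C$ independent of $k$. So Lemma~\ref{L:rational} a) yields
$$h_n(a\xi+a')\ll n+\sum_{k\ge0}p^k\max\{0,n-wk+C\}\ll p^{n/w}.$$

b) We will show that there is an integer $L$ such that
\begin{equation}\label{E:goal}
h_{o_k+L}(\xi)>p^k\quad\text{for all }k\ge0.
\end{equation}
Since $h_n(\xi)$ is nondecreasing in $n$, the assertion then follows from \eqref{E:slope}.

Let $\widehat\xi$ be the column vector $(1,\xi_1,\dots,\xi_r)$. With $\kappa$, $E$ and $\Delta$ as above, put
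$$\widehat B=u^\kappa E\begin{pmatrix}1&0\\ c&B\end{pmatrix}.$$
The entries of $\widehat B$ lie in $\cR[u]$, and $\widehat B\,\sigma(\widehat\xi)=u^\kappa E\,\widehat\xi$.

For a row vector $e\in\cR[u]^{r+1}$ we write $e=(e_0,e')$, where $e'$ has $r$ entries. We define
$$\theta_i(e)=\lambda_i(e\widehat B)\in\cR[u]^{r+1}.$$
The first identity in \eqref{E:Cartier}, together with $B_{j+1}=B\sigma(B_j)$, gives
$$\theta_i(e)\,\widehat\xi=\lambda_i(u^\kappa E\,e\,\widehat\xi),\qquad \theta_i(e)'B_j=\lambda_i(u^\kappa E\,e'B_{j+1}).$$
From these formulas, the second identity in \eqref{E:Cartier} and Lemma~\ref{L:Cartier} (iii), we get
\begin{align}
\ord\big(\theta_i(e)\,\widehat\xi\big)&\ge\kappa+\ord(e\,\widehat\xi),\label{E:precision}\\
\min_i\ord\big(\theta_i(e)'B_j\big)&=\kappa+\ord(e'B_{j+1}),\label{E:order}\\
\|\theta_i(e)\|&\le(\|e\|+\Delta)/p+C_1.\label{E:size}
\end{align}

Suppose that \eqref{E:goal} fails for some $L\ge1$. Thus there is a $k$ with $h_n(\xi)\le p^k$, where $n=o_k+L$. Choose $l$ such that the $l$-th row of $B_k$ has order $o_k$. Apply Lemma~\ref{L:rational} b) to the coefficients of $u^j$ in $\xi_l$ for $j<n$, and let $d$ be the resulting element. Let $e'$ be $d$ times the $l$-th unit vector, and let $e_0$ be the truncation of $-d\xi_l$ modulo $u^n$. Then $e=(e_0,e')\in\cR[u]^{r+1}$ satisfies
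$$\ord(e\,\widehat\xi)\ge n,\qquad \ord(e'B_k)=o_k,\qquad \|e\|\le p^k+C_0.$$

We now apply $k$ operators $\theta_i$ in succession. We choose the indices so that the minimum in \eqref{E:order} is attained for $j=k-1,k-2,\dots,0$ in turn. By \eqref{E:precision}, \eqref{E:order} and \eqref{E:size}, the resulting vector $\tilde e$ satisfies
$$\ord(\tilde e\,\widehat\xi)\ge k\kappa+o_k+L,\qquad \ord\tilde e'=k\kappa+o_k,\qquad \|\tilde e\|\le C_2,$$
where $C_2=1+C_0+2(\Delta+C_1)$ is independent of $k$ and $L$. Since $\tilde e_0=\tilde e\,\widehat\xi-\tilde e'\xi$ and $\ord\xi\ge0$, we also have $\ord\tilde e_0\ge k\kappa+o_k$. Dividing $\tilde e$ by $u^{k\kappa+o_k}$, we obtain a vector $e^{(L)}\in\cR[u]^{r+1}$ with
$$\ord e^{(L)}=0,\qquad \ord\big(e^{(L)}\widehat\xi\big)\ge L,\qquad \|e^{(L)}\|\le C_2.$$

Assume that \eqref{E:goal} fails for every $L\ge1$. The coefficients of all the vectors $e^{(L)}$ lie in one finite $\F_p$-subspace of $K$. So a subsequence converges $u$-adically to a vector $e$ with $\ord e=0$ and $e\,\widehat\xi=0$. The coefficients of $e$ lie in the same finite subspace, so its entries belong to the $K$-span of $\F_p[[u]]$. This contradicts Lemma~\ref{L:constants}.
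\end{proof}

\section{Canonical heights for vector groups}

In this section $\Phi$ is a surjective endomorphism of $\Ga^m$, with $m\ge1$, and $\delta=\delta_\Phi$.

\begin{theorem}\label{T:vector}
Let $x\in\Kbar^m$.

a) If $\delta=1$, then $\deg\Phi^n$ is bounded and $h^+(\Phi^n(x))\ll n$ for $n\ge1$.

b) If $\delta>1$, then $\delta$ is a rational power of $p$, and we have $\deg\Phi^n\asymp\delta^n$ and $h^+(\Phi^n(x))\ll\delta^n$.

c) If $\delta>1$ and $x$ generates $\Ga^m$, then $h^+(\Phi^n(x))\asymp\delta^n$. In particular, this holds if the orbit of $x$ is Zariski dense.
\end{theorem}

We may assume that $\Phi$ and $x$ are defined over $K$. We first attach a difference equation to $\Phi$.

Let $M$ be the $K$-vector space of additive polynomials in $X_1,\dots,X_m$. Let $M_d$ be the subspace of those of degree at most $p^d$, so that $\dim M_d=m(d+1)$. For $g\in M$ put $\tau g=g^p$ and $Tg=g\circ\Phi$. The operator $T$ is $K$-linear and commutes with $\tau$. We identify $K(T)$ with $K(u)$ through $u=1/T$, and we define
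$$N=K(T)\otimes_{K[T]}M.$$
Then $\tau$ extends to a $\sigma$-semilinear map of $N$. Write $\deg\Phi^n=p^{d_n}$, and fix an integer $\ell\ge\max\{1,d_1\}$.

\begin{lemma}\label{L:motive}
The dimension $r$ of $N$ over $K(u)$ is finite. If $r\ge1$, there is a basis $g=(g_1,\dots,g_r)$ of $N$ consisting of elements of $M$ such that $g=B\,\tau g$ with $B\in\GL_r(K(u))$. The least slope $w$ of $B$ is positive, and $d_n\ge n/w-O(1)$.
\end{lemma}

\begin{proof}
Suppose that $g_1,\dots,g_s\in M_d$ are linearly independent over $K[T]$. Then the elements $T^jg_i$ with $j\le n$ are linearly independent over $K$ and lie in $M_{d+\ell n}$. So $s(n+1)\le m(d+\ell n+1)$ for every $n$, and therefore $r\le m\ell$.

Assume $r\ge1$, and choose $d\ge\ell$ such that $M_d$ spans $N$. Let $\mathcal O=K[u]_{(u)}$, and let $\Lambda$ be the $\mathcal O$-span of the image of $M_d$ in $N$. Since $\mathcal O$ is a discrete valuation ring, $\Lambda$ has a basis $g_1,\dots,g_r$ taken from $M_d$.

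The $K$-span of $\tau M$ is a $K[T]$-submodule of finite codimension in $M$, so it spans $N$. Hence $\tau g$ is also a basis of $N$. This defines $B$, and we have $g=B_k\,\tau^kg$ for all $k$.

Let $\Lambda_k$ be the $\mathcal O$-span of $\tau^kg$. It contains the image of $\tau^kM_d$, and $o_k$ is the largest integer for which $\Lambda\subset u^{o_k}\Lambda_k$. We have
$$TM_d\subset M_{d+\ell}=M_{\ell-1}+K\tau^\ell M_d,$$
where $K\tau^\ell M_d$ denotes the $K$-span. So $\Lambda\subset u\Lambda+u\Lambda_\ell$, and Nakayama's lemma gives $\Lambda\subset u\Lambda_\ell$. Thus $o_\ell\ge1$, which implies $o_{k\ell}\ge k$ and $w\ge1/\ell$.

In particular, there is a constant $C$ with $o_k\ge-C$ for all $k$. It follows that $\Lambda_j\subset u^{-C}\Lambda_k$ whenever $j\le k$. Since
$$T^nM_d\subset M_{d+d_n}=\sum_{j\le d_n}K\tau^jM_d,$$
we get $\Lambda\subset u^{n-C}\Lambda_{d_n}$. Therefore $o_{d_n}\ge n-C$, and \eqref{E:slope} gives the last assertion.
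\end{proof}

Let $M((u))$ be the $K((u))$-vector space of Laurent series with coefficients in $M$, and let $M(u)$ be the $K(u)$-span of $M$ inside it. We let $\sigma$ act on $M((u))$ by raising coefficients to the power $p$. For $g\in M$ define
$$\Gamma_g=\sum_{n\ge0}(g\circ\Phi^n)\,u^n\in M[[u]].$$
Then $\Gamma_{\tau g}=\sigma(\Gamma_g)$ and $\Gamma_{Tg}=u^{-1}(\Gamma_g-g)$. Hence $g\mapsto\Gamma_g$ induces a $K(u)$-linear map $N\to M((u))/M(u)$ which carries $\tau$ to $\sigma$. Putting $\Xi=(\Gamma_{g_1},\dots,\Gamma_{g_r})$, we obtain
\begin{equation}\label{E:universal}
\Xi=B\,\sigma(\Xi)+c,\qquad \Gamma_{X_i}=a_i\,\Xi+a_i'\quad(1\le i\le m),
\end{equation}
for some $c\in M(u)^r$, some row vectors $a_i\in K(u)^r$ and some $a_i'\in M(u)$.

\begin{proof}[Proof of Theorem~\ref{T:vector}.]
Put $x_n=\Phi^n(x)$. All the coefficients of a given element of $M(u)$ lie in a single space $M_d$. Evaluation at $x$ maps $M(u)$ into $K(u)$. There are two cases.

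\emph{Case 1.} $r=0$.

Here each $\Gamma_{X_i}$ lies in $M(u)$. So $d_n$ is bounded and $\delta=1$. The series $\sum x_nu^n$ has rational entries, and Lemma~\ref{L:rational} a) gives $h^+(x_n)\ll n$.

\emph{Case 2.} $r\ge1$.

As in \eqref{E:series}, we have $\Xi=\sum_kB_k\sigma^k(c)$. By \eqref{E:universal} and \eqref{E:slope}, only terms with $k\le n/w+O(1)$ contribute to the coefficient of $u^n$ in $\Gamma_{X_i}$. The coefficients of the $k$-th term lie in $M_{k+O(1)}$. Hence $d_n\le n/w+O(1)$. Combining this with Lemma~\ref{L:motive}, we find
$$\delta=p^{1/w}>1,\qquad\deg\Phi^n\asymp\delta^n.$$

Evaluating \eqref{E:universal} at $x$, we see that $\xi=\Xi(x)$ satisfies an equation of the form \eqref{E:difference}. Theorem~\ref{T:key} a), applied to the series $\Gamma_{X_i}(x)$, gives $h^+(x_n)\ll\delta^n$. This proves a) and b).

Assume now that $x$ generates $\Ga^m$. We claim that $1,\xi_1,\dots,\xi_r$ are linearly independent over $K(u)$. Otherwise, after clearing denominators, we find an element $g'\in M$ with nonzero image in $N$ such that $\Gamma_{g'}(x)\in K(u)$. Choose a nonzero $P\in K[T]$ such that $P(u^{-1})\Gamma_{g'}(x)$ involves only negative powers of $u$. For $n\ge0$, the coefficient of $u^n$ in this series is $(Pg')(x_n)$. So the additive polynomial $Pg'$ vanishes on the dense subgroup $\Z[\Phi]x$. Hence $Pg'=0$, which is impossible because $g'$ is nonzero in $N$. This proves the claim.

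Theorem~\ref{T:key} b) and \eqref{E:funct} now give, for all large $n$,
$$\delta^n\ll h_n(\xi)\le\sum_{j<n}h\big(g_1(x_j),\dots,g_r(x_j)\big)\ll\sum_{j<n}h^+(x_j).$$
By b), the terms with $j<n-L$ add up to $O(\delta^{n-L})$. So, for a sufficiently large fixed $L$, the last $L$ terms alone add up to $\gg\delta^n$. By \eqref{E:funct}, each of these terms is $\ll h^+(x_{n-L})$. Therefore $h^+(x_{n-L})\gg\delta^n$ for all large $n$, which proves c).
\end{proof}

Assume that $\delta>1$. Following \cite{Sil1}, we define the \emph{canonical height}
$$\hhat(x)=\limsup_{n\to\infty}\delta^{-n}h(\Phi^n(x)).$$
It is finite by Theorem~\ref{T:vector}, and it satisfies $\hhat(\Phi(x))=\delta\,\hhat(x)$.

Consider the connected subgroups $H\subset\Ga^m$ such that $\Phi(H)=H$ and $\delta_{\Phi|H}<\delta$. The zero subgroup is one of them. By Fact~\ref{F:degree}, the sum of two of them is again one of them. So there is a largest such subgroup, which we denote by $W$. Clearly $W\ne\Ga^m$.

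\begin{theorem}\label{T:canonical}
Assume $\delta>1$ and let $x\in\Kbar^m$. Then $\hhat(x)=0$ if and only if the image of $x$ in $\Ga^m/W$ is preperiodic. For every other $x$ we have $h^+(\Phi^n(x))\asymp\delta^n$.
\end{theorem}

\begin{proof}
Suppose first that $y=\Phi^a(\Phi^s-1)x$ lies in $W$ for some $a\ge0$ and $s\ge1$. Theorem~\ref{T:vector}, applied to $W$, gives $h^+(\Phi^n(y))\ll n\,\delta_{\Phi|W}^{\,n}$. Then $\hhat(x)=0$ by Lemma~\ref{L:difference}.

Suppose now that $x$ is not preperiodic modulo $W$. By Lemma~\ref{L:generating}, there is a monic $P\in\Z[T]$ such that $y=P(\Phi)x$ generates a connected subgroup $H$ with $\Phi(H)=H$. The ring $\F_p[T]/(P)$ is finite, so $y\in W$ would make the orbit of $x$ finite modulo $W$. Hence $H\not\subset W$, and so $\delta_{\Phi|H}\ge\delta$. Theorem~\ref{T:vector} c), applied to $H$, and \eqref{E:funct} yield
$$\delta^n\ll h^+(\Phi^n(y))\ll h^+(\Phi^n(x)).$$
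The opposite inequality is part of Theorem~\ref{T:vector} b).
\end{proof}

\begin{remark}
The positive values of $\hhat$ need not be bounded away from $0$, even on $K^m$. For the automorphism $\Phi(x_1,x_2)=(x_2,x_2^p+x_1)$ over $\F_p(t)$, we have $\delta=p$ and $\hhat(0,t)=1$. Hence $\hhat(\Phi^{-n}(0,t))=p^{-n}$. So the lower bound in Theorem~\ref{T:vector} c) has to depend on $x$.
\end{remark}

\section{The Kawaguchi--Silverman conjecture for commutative algebraic groups}

We now pass from vector groups to arbitrary commutative groups. The semiabelian part of the argument is a positive characteristic version of the results of \cite{Sil1}, \cite{KS2} and \cite{MS}, and we include the short proofs.

\begin{theorem}\label{T:main}
Let $G$ be a connected commutative algebraic group over $\Kbar$, let $\Phi$ be a surjective endomorphism of $G$, and let $f(x)=\Phi(x)+b$ with $b\in G(\Kbar)$. Let $x\in G(\Kbar)$.

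a) The limit $\alpha_f(x)$ exists and is an algebraic integer. It equals $\delta_{\Phi|H}$ for some connected subgroup $H$ with $\Phi(H)=H$.

b) If the orbit of $x$ under $f$ is Zariski dense, then $\alpha_f(x)=\delta_f$.
\end{theorem}

We need three lemmas. When a surjective endomorphism $\Phi$ acts on several groups, we write $\delta(H)$ for its dynamical degree on $H$.

\begin{lemma}\label{L:unipotent}
Let $\Phi$ be a surjective endomorphism of a connected commutative unipotent group $U$, and let $V$ be the vector group $U/pU$. Then $\delta(U)\le\delta(V)$.
\end{lemma}

\begin{proof}
Let $p^j$ be the exponent of $U$. We prove by induction on $j$ both the inequality and the fact that the variety $U$ is an affine space. For $j\le1$ we have $U=V$.

Let $j\ge2$. The subgroup $Z=p^{j-1}U$ is a vector group. Multiplication by $p^{j-1}$ maps $V$ onto $Z$ and commutes with $\Phi$, so $\delta(Z)\le\delta(V)$ by Fact~\ref{F:degree}. The quotient $U'=U/Z$ has exponent $p^{j-1}$, and $U'/pU'=V$. By induction, $U'$ is an affine space and $\delta(U')\le\delta(V)$.

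A torsor under a vector group over an affine variety is trivial. So there is an isomorphism of varieties $U\cong U'\times Z$ under which $\Phi(y,z)=(\Phi(y),\Phi(z)+\psi(y))$, for some polynomial map $\psi:U'\to Z$. Then
$$\Phi^n(y,z)=\Big(\Phi^n(y),\ \Phi^n(z)+\sum_{i<n}\Phi^{n-1-i}\big(\psi(\Phi^i(y))\big)\Big).$$
Comparing degrees, we get $\delta(U)\le\max\{\delta(U'),\delta(Z)\}\le\delta(V)$.
\end{proof}

The endomorphism ring of a semiabelian variety is a finitely generated torsion-free $\Z$-module. So each endomorphism has a monic minimal polynomial in $\Z[T]$.

\begin{lemma}\label{L:semiupper}
Let $\Phi$ be a surjective endomorphism of a semiabelian variety $S$. Suppose that $Q(\Phi)=0$, where $Q\in\Z[T]$ is monic and all its roots have absolute value at most $\rho$, with $\rho\ge1$. Then $\delta(S)\le\rho^2$. If $S$ is a torus, then $\delta(S)\le\rho$.
\end{lemma}

\begin{proof}
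We use the standard compactification of $S$ as a $(\mathbb P^1)^d$-bundle over its abelian quotient $A$. Let $D_1$ be the boundary divisor, and let $D_2$ be the pullback of a symmetric ample divisor on $A$. Then $D_1+D_2$ is ample. Each multiplication map $[a]$ with $a\ne0$ extends to the compactification, and $[a]^*(D_1+D_2)$ is numerically equivalent to $|a|D_1+a^2D_2$. Hence $\deg[a]\ll a^2$, and $\deg[a]\ll|a|$ if $S$ is a torus.

Let $e$ be the degree of $Q$. Reducing $T^n$ modulo $Q$, we can write $\Phi^n=\sum_{j<e}\Phi^j\circ[a_{nj}]$ with $|a_{nj}|\ll n^e\rho^n$. The lemma now follows from \eqref{E:degsum}.
\end{proof}

\begin{lemma}\label{L:semilower}
Let $\Phi$ be a surjective endomorphism of a nonzero group $S$ which is a torus or an abelian variety. Let $\rho$ be the largest absolute value of a root of its minimal polynomial, and let $y$ generate $S$. Then $h^+(\Phi^n(y))\gg\rho^n$ if $S$ is a torus, and $h^+(\Phi^n(y))\gg\rho^{2n}$ if $S$ is an abelian variety.
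\end{lemma}

\begin{proof}
The group $\Z[\Phi]y$ is finitely generated. Let $Y=\Z[\Phi]y\otimes\mathbb R$. If $P\in\Z[T]$ and $P(\Phi)y$ is a torsion point, then a nonzero multiple of $P(\Phi)$ kills a dense subgroup of $S$, so $P(\Phi)=0$. Therefore $\Phi$ has spectral radius $\rho$ on $Y$. Since $y$ is a cyclic vector of $Y$, the operator norm of $\Phi^n$ is $\ll|\Phi^n(y)|$ for any norm $|\cdot|$ on $Y$. Hence $|\Phi^n(y)|\gg\rho^n$.

The constant field of $K$ is finite. So the Weil height on a torus extends to a norm on $Y$, and so does the square root of the N\'eron--Tate height of a symmetric ample divisor on an abelian variety. This finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}.]
The main step is the following statement.

\begin{Claim}\label{C:main}
If $y$ generates $G$, then $\alpha_\Phi(y)$ exists and equals $\delta_\Phi$, and this number is an algebraic integer.
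\end{Claim}

\begin{proof}[Proof of Claim~\ref{C:main}.]
Let $U_0$ be the largest connected unipotent subgroup of $G$. By Chevalley's theorem, $S=G/U_0$ is semiabelian. Choose $j$ with $p^jU_0=0$. The subgroup $p^jG$ is a quotient of $S$ and it maps onto $S$. So it is isogenous to $S$ and has finite intersection with $U_0$. The group $U=G/p^jG$ is killed by $p^j$, so it is unipotent. Hence $G\to U\times S$ is an isogeny commuting with $\Phi$.

Let $A$ be the abelian quotient of $S$. Let $Q$ and $Q_0$ be the minimal polynomials of $\Phi$ on $S$ and on $A$, respectively. Write $Q=Q_1Q_2$ with monic factors, where $Q_1$ has the same roots as $Q_0$ and $Q_2$ is coprime to $Q_0$. Then $Q_0$ divides $Q_1$. Put
$$S_1=Q_2(\Phi)S,\qquad S_2=Q_1(\Phi)S.$$
The group $S_1$ is killed by $Q_1(\Phi)$. The group $S_2$ is killed by $Q_2(\Phi)$, and it is a torus because its image in $A$ is zero. The resultant of $Q_1$ and $Q_2$ is a nonzero integer which kills both $S_1\cap S_2$ and the kernel of $(Q_2(\Phi),Q_1(\Phi)):S\to S_1\times S_2$. So this map is an isogeny. By Fact~\ref{F:degree},
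$$\delta_\Phi=\max\{\delta(U),\delta(S_1),\delta(S_2)\}.$$

Let $V=U/pU$. Let $\rho_1$ and $\rho_2$ be the largest absolute values of the roots of the minimal polynomials of $\Phi$ on $A$ and on $S_2$, respectively. For the zero group we take this number to be $1$. Put
$$\mu=\max\{\delta(V),\rho_1^2,\rho_2\}.$$
Lemmas~\ref{L:unipotent} and \ref{L:semiupper} give $\delta_\Phi\le\mu$.

On the other hand, $V$, $A$ and $S_2$ are images of $G$ under homomorphisms commuting with $\Phi$. So each of them is generated by the image of $y$. By Theorem~\ref{T:vector} c), Lemma~\ref{L:semilower} and \eqref{E:funct}, we have $h^+(\Phi^n(y))\gg\mu^n$. Together with Fact~\ref{F:upper}, this gives
$$\delta_\Phi\le\mu\le\liminf h^+(\Phi^n(y))^{1/n}\le\limsup h^+(\Phi^n(y))^{1/n}\le\delta_\Phi.$$
Finally, $\delta(V)$, $\rho_1^2$ and $\rho_2$ are algebraic integers.
\end{proof}

Put $y=f(x)-x$. By Lemma~\ref{L:generating}, there is a product $P$ of polynomials $T$ and $T^s-1$ such that $P(\Phi)y$ generates a connected subgroup $H$ with $\Phi(H)=H$. Claim~\ref{C:main}, applied to $H$, shows that $\alpha_\Phi(P(\Phi)y)=\delta_{\Phi|H}$ and that this number is an algebraic integer. A factor $T$ only shifts the orbit. Applying Lemma~\ref{L:difference} once for each factor $T^s-1$ of $P$, and once more to pass from $y$ to $x$, we obtain $\alpha_f(x)=\delta_{\Phi|H}$. This proves a).

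For b), note that $f^n(x)=x+\sum_{j<n}\Phi^j(y)$ lies in $x+H_y$. So, if the orbit of $x$ is dense, then $y$ generates $G$. Claim~\ref{C:main} and Lemma~\ref{L:difference} then give $\alpha_f(x)=\delta_\Phi=\delta_f$.
\end{proof}

\begin{remark}
Theorem~\ref{T:main} applies to function fields of curves over $\overline{\F}_p$, since all the data then descend to a global field. It fails over every other constant field $k$ of characteristic $p$ which is not algebraic over $\F_p$. Indeed, the map $x\mapsto x^p$ has dynamical degree $p$, while an element of $k$ which is transcendental over $\F_p$ has a dense orbit consisting of points of height $0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{And} G. W. Anderson, \emph{$t$-motives}, Duke Math. J. \textbf{53} (1986), 457--502.

\bibitem{Chr} G. Christol, \emph{Ensembles presque p\'eriodiques $k$-reconnaissables}, Theoret. Comput. Sci. \textbf{9} (1979), 141--145.

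\bibitem{Dang} N.-B. Dang, \emph{Degrees of iterates of rational maps on normal projective varieties}, Proc. Lond. Math. Soc. \textbf{121} (2020), 1268--1310.

\bibitem{Den} L. Denis, \emph{Hauteurs canoniques et modules de Drinfeld}, Math. Ann. \textbf{294} (1992), 213--223.

\bibitem{Der} H. Derksen, \emph{A Skolem--Mahler--Lech theorem in positive characteristic and finite automata}, Invent. Math. \textbf{168} (2007), 175--224.

\bibitem{Kaw} S. Kawaguchi, \emph{Local and global canonical height functions for affine space regular automorphisms}, Algebra Number Theory \textbf{7} (2013), 1225--1252.

\bibitem{KS1} S. Kawaguchi and J. H. Silverman, \emph{On the dynamical and arithmetic degrees of rational self-maps of algebraic varieties}, J. Reine Angew. Math. \textbf{713} (2016), 21--48.

\bibitem{KS2} S. Kawaguchi and J. H. Silverman, \emph{Dynamical canonical heights for Jordan blocks, arithmetic degrees of orbits, and nef canonical heights on abelian varieties}, Trans. Amer. Math. Soc. \textbf{368} (2016), 5009--5035.

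\bibitem{KM} J. Kramer-Miller, \emph{Slope filtrations of $F$-isocrystals and logarithmic decay}, Math. Res. Lett. \textbf{28} (2021), 107--125.

\bibitem{Lau} G. Laumon, \emph{Cohomology of Drinfeld modular varieties, Part I}, Cambridge University Press, 1996.

\bibitem{Mat} Y. Matsuzawa, \emph{On upper bounds of arithmetic degrees}, Amer. J. Math. \textbf{142} (2020), 1797--1820.

\bibitem{MS} Y. Matsuzawa and K. Sano, \emph{Arithmetic and dynamical degrees of self-morphisms of semi-abelian varieties}, Ergodic Theory Dynam. Systems \textbf{40} (2020), 1655--1672.

\bibitem{Ser} J.-P. Serre, \emph{Algebraic groups and class fields}, Graduate Texts in Mathematics 117, Springer, 1988.

\bibitem{Sil1} J. H. Silverman, \emph{Dynamical degree, arithmetic entropy, and canonical heights for dominant rational self-maps of projective space}, Ergodic Theory Dynam. Systems \textbf{34} (2014), 647--678.

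\bibitem{Sil2} J. H. Silverman, \emph{Arithmetic and dynamical degrees on abelian varieties}, J. Th\'eor. Nombres Bordeaux \textbf{29} (2017), 151--167.

\bibitem{Tam} A. Tamagawa, \emph{Generalization of Anderson's $t$-motives and Tate conjecture}, RIMS K\^oky\^uroku \textbf{884} (1994), 154--159.

\bibitem{Tru} T. T. Truong, \emph{Relative dynamical degrees of correspondences over a field of arbitrary characteristic}, J. Reine Angew. Math. \textbf{758} (2020), 139--182.

\bibitem{Xie} J. Xie, \emph{Remarks on algebraic dynamics in positive characteristic}, J. Reine Angew. Math. \textbf{797} (2023), 117--153.

\end{thebibliography}

\end{document}
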